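\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KR}{{\mathbb R}}
\newcommand{\KZ}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Gr}{\operatorname{Gr}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
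\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Foliations with Holomorphic Conformal Structure]{Foliations with Holomorphic Conformal Structure and Ample Canonical Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

A holomorphic conformal structure tends to force a projective manifold to be locally symmetric. Kobayashi and Ochiai showed that in dimension at least three the K\"ahler-Einstein examples are the hyperquadric and the quotients of tori and of the Lie ball. Jahnke and Radloff obtained the same list for all projective threefolds in \cite{JR1}, and for flat structures in higher dimensions in \cite{JR2}. In this article the structure is given only along the leaves of a regular foliation of arbitrary codimension (see \S 1 for the definitions). If the canonical bundle of the foliation is ample, this is still enough to uniformize the whole manifold:

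\vspace{0.2cm}

\noindent {\bf Theorem. }{\em The projective manifolds with a regular foliation of rank $n \ge 3$ which has a holomorphic conformal structure and ample canonical bundle are the following:
\begin{enumerate}
 \item compact quotients of the Lie ball $\D^{IV}_n$, with a single leaf;
 \item for $n=4$, the standard $\Gr(2,m)$-bundles over compact quotients of $\D^I_{2,m}$, $m \ge 3$;
 \item for $n=6$, the standard $\PN_4$-bundles over compact quotients of $\D^{II}_5$;
 \item for $n=8$, the standard $Q_8$-bundles over compact quotients of the $16$-dimensional exceptional domain $\D^V$.
\end{enumerate}}

\vspace{0.2cm}

\noindent All quotients are by groups acting freely. The domains in the list are exactly the irreducible bounded symmetric domains of rank two. A point of the standard bundle is a point of the base together with a germ of a maximal Lie ball through it, and the leaves are the tautological lifts of these Lie balls. We prove the analogous statement in every rank $r \ge 2$, with the determinant of a Jordan algebra in place of the quadratic form (Theorem~\ref{main}). Every irreducible bounded symmetric domain of rank at least two appears there.

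\vspace{0.2cm}

\noindent {\bf Corollary~1. }{\em A foliation as in the Theorem has codimension zero unless its rank is $4$, $6$ or $8$. In all cases the fundamental group of the manifold is an arithmetic lattice.}

\vspace{0.2cm}

Jahnke and Radloff also determined the threefolds whose tangent bundle is a twisted symmetric square. For foliations we obtain

\vspace{0.2cm}

\noindent {\bf Corollary~2. }{\em Let $\F$ be a regular foliation with ample canonical bundle on a projective manifold $M$. Let $\E, \E'$ be vector bundles of rank $r \ge 2$ and $\cL$ a line bundle. If $T_\F \simeq S^2\E \otimes \cL$, then $T_\F = T_M$ and $M$ is a quotient of the Siegel space of genus $r$. If $T_\F \simeq \E \otimes \E'$, then $M$ is the standard $\Gr(r,m)$-bundle over a quotient of $\D^I_{r,m}$ for some $m \ge r$.}

\vspace{0.2cm}

In codimension zero these statements are known (\cite{KO1}, \cite{KO2}, \cite{CDS}). In positive codimension the classical Bochner argument only uniformizes the leaves. It gives an action of a higher rank Lie group on a bundle over $M$, but this action is a priori merely continuous. Pluripotential theory provides an invariant measure. Cocycle superrigidity then produces holomorphic maps from Siegel domains to $M$, and an elliptic system shows that the action is smooth on an open set. The rest is Lie theory and analytic continuation.

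Some positivity across the leaves is necessary, as the product of a Lie ball quotient with an arbitrary manifold shows. We do not treat foliations whose canonical bundle is only nef.

%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Throughout, $M$ is a connected complex projective manifold and $\F$ is a regular foliation of rank $n$ and codimension $q$, given by an integrable subbundle $T_\F \subset T_M$. We put $N = T_M/T_\F$ and $K_\F = \det T_\F^*$. We write $dd^c = i\partial\bar\partial$ and identify real $(1,1)$-forms with hermitian forms.

\subsection{Tube Domains}
(cf. \cite{FK}, \cite{Sa}) Let $V$ be a simple euclidean Jordan algebra of dimension $n$ and rank $r \ge 2$, with unit $e$, determinant $\Delta$, trace form $(\cdot|\cdot)$ and positive cone $\Omega$. The domain
\[D = V + i\Omega\]
is one of $\D^I_{r,r}$, $\D^{II}_{2r}$, $\D^{III}_r$, $\D^{IV}_n$, $\D^{VI}$. Rank two means that $\Delta$ is a Lorentz form and $D = \D^{IV}_n$, $n \ge 3$. Let $S \supset D$ be the compact dual, $G_\KC$ the universal cover of $\Aut^0(S)$, and $G$ the real form acting on $D$. Let $K$ be the stabilizer of $o = ie$, let $\fg = \fk \oplus \fp$ be the Cartan decomposition, and let $\fz$ be the central element of $\fk$ which acts by $i$ on $T_oD$.

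Denote by $L \subset G$ the identity component of the subgroup acting linearly on $V$. The dilations $a_s(\tau) = e^s\tau$ are central in $L$. The eigenvalues of $\Ad(a_s)$ are $e^s, 1, e^{-s}$, and the first eigenspace is the algebra $V \subset \fg$ of translations. The elements $a_s$, $\exp(s\fz)$ and the symmetry $w(\tau) = -\tau^{-1}$ lie in a connected subgroup with Lie algebra $\fs \simeq \mathfrak{sl}_2(\KR)$. A Jordan frame $c_1, \dots, c_r$ determines a maximal split torus of $G$. It lies in $L$ and acts on $c_i$ with a weight $\gamma_i$. The roots are $\pm\gamma_i$ and $\frac12(\pm\gamma_i \pm \gamma_j)$, and the Weyl group consists of all signed permutations.

The Bergman kernel of $D$ on the diagonal is $B_D(\tau) = {\rm const}\cdot\Delta(\im\tau)^{-2n/r}$. We equip $D$ with the metric $\omega_D = dd^c\log B_D$, and we define an equivariant map $Z: D \to \fg^*$ by
\[\langle Y, Z(x)\rangle = \frac{d}{d\epsilon}\Big|_{\epsilon=0}\log B_{\exp(i\epsilon Y)D}(x).\]
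Being $K$-invariant, $Z(o)$ is Killing dual to a multiple of $\fz$. Computing in $\fs$, and with translations, we find $\zeta \in \fg^*$ such that
\begin{equation}\label{zeta}
 Z(a_so) = e^s\zeta + e^{-s}w\zeta, \qquad \langle v,\zeta\rangle = 0, \quad \langle v,w\zeta\rangle = \tfrac{2n}{r}(v|e) \quad (v \in V).
\end{equation}
Let $\cC$ be the closed convex cone generated by $Z(D)$. It contains the orbit of $\zeta$. It has interior points because $\fg$ is simple, and averaging over $K$ shows that $Z(o)$ is one of them.

\subsection{Structures along a Foliation}

\begin{definition}
A $V$-structure on $\F$ is a section $\varpi \in H^0(M, S^rT_\F^* \otimes \cL)$, for some line bundle $\cL$, which at every point is linearly equivalent to the polynomial $\Delta$ on $V_\KC$. For $r=2$ it is called a holomorphic conformal structure on $\F$.
\end{definition}

This is a reduction of $T_\F$ to the structure group of $V_\KC$, whose Lie algebra is $\fl_\KC$. It induces an isomorphism $\cL^{2n} \simeq K_\F^{-2r}$. No flatness is assumed.

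\subsection{The Standard Examples}\label{standard}
Let $D' = G'/K'$ be an irreducible bounded symmetric domain of rank $r \ge 2$. Its maximal subdomains of tube type of rank $r$ are the $G'$-translates of one such domain $D$. Their tangent spaces form a $G'$-homogeneous submanifold $\hat D'$ of the Grassmann bundle of $T_{D'}$. It is foliated by the lifts of these subdomains. If $D'$ is of tube type, then $\hat D' = D' = D$. The other cases are
\[\begin{array}{c|ccc}
 D' & \D^I_{r,m}\ (m>r) & \D^{II}_{2r+1} & \D^V\\ \hline
 D & \D^I_{r,r} & \D^{II}_{2r} & \D^{IV}_8\\
 \text{fibre of } \hat D' \to D' & \Gr(r,m) & \PN_{2r} & Q_8
\end{array}\]
Here $\hat D'$ is open in the flag manifold $G'_\KC/(P_\alpha \cap P_\beta)$, where $\alpha$ is the noncompact simple root, and deleting $\beta$ leaves the Dynkin diagram of $G$ as the component of $\alpha$. The foliation is given by the projection to $G'_\KC/P_\beta$, whose fibres are copies of $S$. It is therefore holomorphic and has an invariant $V$-structure. The fibre of $\hat D' \to D'$ has dimension $\dim D' - n$.

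The isotropy character of $K_\F$ is Killing dual to a multiple of $\fz$. Now $\fz$ acts by $i$ on $T_oD$ and by $i/2$ on $T_oD'/T_oD$, hence by $-i/2$ on the tangent space of the fibre. By the curvature formula for homogeneous line bundles (\cite{GS}), in which compact and noncompact roots enter with opposite signs, the invariant curvature form $\hat\omega$ of $K_\F$ is positive.

If $\Gamma \subset \Aut(D')$ is a cocompact lattice acting freely, then $\Gamma\backslash\hat D'$ is thus a foliated projective manifold with a $V$-structure and $K_\F$ ample. Such lattices exist by \cite{Bo}. We call these the {\em standard examples}. Our result in arbitrary rank is

\begin{theorem}\label{main}
If $\F$ has a $V$-structure and $K_\F$ is ample, then $(M,\F)$ is a standard example.
\end{theorem}

Since $\D^I_{2,2} \simeq \D^{IV}_4$ and $\D^{II}_4 \simeq \D^{IV}_6$, the case $r=2$ is the Theorem of the introduction.

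\subsection{Known Results}
For $q=0$, Theorem~\ref{main} follows from the theorem of Aubin and Yau together with \cite{KO1}, \cite{KO2}. Catanese and Di Scala \cite{CDS} characterize quotients of tube domains by more general symmetric tensors. Structures along the leaves were studied in rank one by Deroin and Guillot \cite{DG}:

\begin{theorem}[Deroin, Guillot]
A regular foliation by curves of general type on a projective manifold of even dimension has no holomorphic projective structure along its leaves.
\end{theorem}

The rank one analogue of the standard examples is the foliation by complex geodesics over a ball quotient, used for instance in \cite{KM}. Foliations with locally symmetric leaves are known to be rigid when they have a transverse Lie or riemannian structure (\cite{Zi2}, \cite{MN}). The related question of Zimmer on volume preserving actions in higher rank is studied under partial hyperbolicity in \cite{DSVX}, and for real analytic actions of lattices in \cite{RW}. None of these hypotheses is available to us. We shall rely on the following three theorems.

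\begin{theorem}[Cheng, Yau \cite{CY}]\label{CY}
Let $\kappa$ be a complete K\"ahler metric of bounded geometry on an $n$-fold, and let $f$ be bounded with all its derivatives. Then $(\kappa + dd^cu)^n = e^{u+f}\kappa^n$ has a unique solution $u$ which is bounded with all its derivatives and for which $\kappa + dd^cu$ is uniformly equivalent to $\kappa$. The bounds depend only on those for $\kappa$ and $f$.
\end{theorem}

\begin{theorem}[Berndtsson \cite{Be}]\label{Bern}
If $U \subset \KC^q \times \KC^n$ is a bounded pseudoconvex domain with slices $U_t$, then $\log B_{U_t}(z)$ is plurisubharmonic on $U$.
\end{theorem}

\begin{theorem}[Zimmer \cite{Zi1}; Fisher, Margulis \cite{FM}]\label{Zim}
Let $G$ act ergodically on the right on a standard probability space, preserving the measure. Let $A(p,g) \in GL(q,\KC)$ be measurable, bounded for $g$ in compact sets, and satisfy $A(p,gh) = A(pg,h)A(p,g)$. Then there are a representation $\rho: G \to GL(q,\KC)$, a cocycle $c$ with values in a compact group centralizing $\rho(G)$, and a measurable map $p \mapsto J_p \in GL(q,\KC)$, such that for every $g$ and almost every $p$
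\begin{equation}\label{zimmer}
 A(p,g)J_p = J_{pg}\,\rho(g^{-1})\,c(p,g).
\end{equation}
\end{theorem}

Several ideas of the proof are borrowed. Covering tubes and plurisubharmonic variation come from the theory of foliations by curves (Ilyashenko, Brunella \cite{Br}). The passage from minimal Lyapunov exponents to absolute continuity, and from there to homogeneity, follows the pattern of Latt\`es and Kummer rigidity (\cite{BD}, \cite{CD}). Recurrence along the wall of a Weyl chamber is a device of Katok and Spatzier \cite{KS}.

%%%%%%%%%%%%%%%%%%%%

\section{Uniformization of the Leaves}

From now on $\F$ has a $V$-structure $\varpi$ and $K_\F$ is ample. We fix a K\"ahler form $\kappa$ on $M$ which is the curvature of a smooth metric on $K_\F$.

\subsection{K\"ahler-Einstein Metrics}

\begin{proposition}\label{leaves}
The leaves carry complete K\"ahler-Einstein metrics of Ricci curvature $-1$ which are continuous on $M$, together with their derivatives along $\F$. Every leaf, with this metric and its $V$-structure, is covered by $D$.
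\end{proposition}

\begin{proof}
Write the metric on $K_\F$ as the inverse of a leafwise volume form $e^f\kappa^n$. The leaves and their universal covers have uniformly bounded geometry, so Theorem~\ref{CY} gives the metrics, with uniform bounds. Let $x_i \to x$ in $M$. Compact parts of the universal cover of the leaf through $x$ lift to the leaves through $x_i$. The solutions pulled back in this way subconverge to a bounded solution on that cover. Uniqueness now gives continuity.

Suppose that the $V$-structure is parallel on some leaf. For every $Y$, the symmetric tensor $R(\cdot,\bar Y)\cdot$ lies in the first prolongation of $\fl_\KC$. The trace identifies this prolongation with $V_\KC^*$ (\cite{Oc}), so $R$ is determined by the Ricci tensor and the $V$-structure. As the Ricci tensor is nondegenerate, the operators $R(X,\bar Y)$ span $\fl_\KC$. Hence $\fl_\KC$ is stable under taking adjoints. This means that the metric is {\em compatible}: at each point, metric and $V$-structure together are isomorphic to those of $T_oD$. Then $R$ is parallel and equal to the curvature of $D$, and the leaf is covered by $D$.

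Now consider $\varpi^{2n}$ as a section of $(S^rT_\F^*)^{\otimes 2n} \otimes K_\F^{-2r}$. Along the leaves this bundle has mean curvature zero, so the leafwise Laplacian of $|\varpi^{2n}|^2$ is $|\nabla\varpi^{2n}|^2$. The function attains its maximum on $M$. On a leaf through a maximum point the structure is parallel, and the metric is compatible. On the other hand, $|\varpi^{2n}|^2$ is a geodesically convex function of the hermitian metric. Compatible metrics are critical points, since $K$ acts irreducibly, so they give its smallest possible value. Therefore $|\varpi^{2n}|$ is constant, and the structure is parallel on every leaf.
\end{proof}

This settles the case $q=0$, and we assume $q>0$. A {\em frame} is a holomorphic isometric covering $p$ of a leaf by $D$. The frames form a compact space $P$, which is a principal bundle over $M$ via $p \mapsto p(o)$. The group $G$ acts continuously on $P$ by $pg = p \circ g$. We put $N_p = N_{p(o)}$.

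\subsection{Tubes}
The translates of $D$ under $G_\KC$ form a manifold, and $Y \mapsto \exp(iY)D$, $Y \in \fg$, is a chart near $D$. A {\em tube} over a complex manifold $T$ is the total space $U \subset T \times S$ of a continuous family $(D_t)_{t \in T}$ of translates. A {\em tube map} is a holomorphic map $U \to M$ whose restriction to each $D_t$ is an isometric covering of a leaf. On a tube we consider the function
\[\varphi(t,z) = \log B_{D_t}(z).\]

The normal Cartan connection of the $V$-structure (\cite{Oc}) depends holomorphically on the leaf, and it is flat by Proposition~\ref{leaves}. Integrating it with parameters, we get holomorphic foliation charts with coordinates $(t,z) \in \KC^q \times S$ in which the $V$-structure is that of $S$. On the plaque $t$ the metric is that of a translate $D_t$, which depends continuously on $t$. By analytic continuation along the leaves, the inverse of the chart extends to an \'etale tube map.

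Starting from a finite atlas, we obtain for each frame $p$ an \'etale tube map $\chi_p$ over a ball of fixed radius in $N_p$. It satisfies $\chi_p(0,\cdot) = p$ and induces the identity on $N_p$. Its fibres are $\exp(iY_p(t))D$, where the $Y_p$ are equicontinuous and $Y_p(0)=0$. We make these choices measurably in $p$. The changes of charts have the form
\begin{equation}\label{trans}
 \chi_p(t,z) = \chi_{pg}\big(f_{p,g}(t),\, \beta_{p,g}(t)z\big), \qquad f_{p,g}(0)=0, \quad \beta_{p,g}(0) = g^{-1}.
\end{equation}
For $g$ in a compact set, $f_{p,g}$ and the $G_\KC$-valued map $\beta_{p,g}$ are holomorphic and uniformly bounded on a ball of uniform radius. The linear holonomy $A(p,g) = f'_{p,g}(0)$ is a cocycle.

The metrics of Proposition~\ref{leaves} induce a continuous metric on $K_\F$. Let $\omega = \kappa + dd^cv$ be its curvature current, where $v$ is continuous. Every tube map pulls $\omega$ back to $dd^c\varphi$.

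\begin{lemma}\label{brody}
\begin{enumerate}
 \item The current $\omega$ is positive.
 \item An entire curve $f: \KC \to M$ with $f^*\omega = 0$ is constant.
 \item A family of holomorphic maps $\Phi$ to $M$ is normal if the currents $\Phi^*\omega$ have locally equicontinuous potentials.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the tube of $\chi_p$ in a bounded realization of $D$. The smooth metric on $K_\F$ has a plurisubharmonic weight there, which differs from $\varphi$ by a bounded function. As $\varphi$ tends to infinity at the boundary of the fibres, the tube is pseudoconvex. Apply Theorem~\ref{Bern}.

(2) The bounded function $-v \circ f$ satisfies $dd^c(-v \circ f) = f^*\kappa \ge 0$. It is therefore constant, and $f^*\kappa = 0$.

(3) Otherwise the Brody-Zalcman lemma gives a nonconstant entire curve as a limit of restrictions to shrinking discs. The oscillation of the potentials on these discs tends to zero. This contradicts (2).
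\end{proof}

Suppose that a family $D_t$ has a second order Taylor expansion at $t_0$, and choose $g_0$ with $D_{t_0} = g_0D$. The linear and the pluriharmonic quadratic terms can be absorbed in a holomorphic map $\beta$ to $G_\KC$ with $\beta(t_0) = g_0$, so that
\begin{equation}\label{normal}
 D_t = \beta(t)\exp(iY(t))D, \qquad Y(t) = \Theta(t-t_0,t-t_0) + o(|t-t_0|^2).
\end{equation}
Here $\Theta$ is a hermitian form with $\Theta(t,t) \in \fg$. In the coordinates $z = \beta(t)x$ we have, at $t_0$,
\begin{equation}\label{coupling}
 dd^c\varphi = \omega_D + \langle\Theta, Z(x)\rangle.
\end{equation}
Thus $\Theta$ depends only on $g_0$, equivariantly, and it commutes with holomorphic base change. For the tubes of $M$ we have $\langle\Theta,\xi\rangle \ge 0$ for all $\xi \in \cC$. If the family is smooth, we declare the section $\beta\exp(iY)$ to be horizontal at $t_0$. This defines the Chern connection on the $G$-bundle of frames over $T$. Its curvature is a nonzero constant multiple of $\Theta$.

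\subsection{The Invariant Measure}
We write the points of a tube as $(t,g(t)x)$, where $g$ is continuous, $D_t = g(t)D$ and $x \in D$. On a fibre product of copies of the tube, $\varphi_i$ denotes the function $\varphi$ of the $i$-th factor. The volume form of $D$ is $dx$.

\begin{proposition}\label{measure}
There is a nonzero holonomy invariant transverse measure $\nu$ with $\omega^{n+q} = \nu \otimes dx$. For some constant $c>0$ and all $\lambda > 0$,
\[(dd^c\varphi_1 + dd^c\varphi_2)^{q+2n} \ge c\,\lambda^q\; \nu \otimes dx_1\,dx_2\]
holds on the set where $Z(x_1) + Z(x_2) - \lambda Z(o) \in \cC$.
\end{proposition}

\begin{proof}
For a smooth family put $\fm(\xi_1,\dots,\xi_q) = \langle\Theta,\xi_1\rangle \wedge \dots \wedge \langle\Theta,\xi_q\rangle$. This is a measure on $T$ with values in $S^q\fg$. By (\ref{coupling}) we have, up to positive constants,
\begin{align}
 (dd^c\varphi_1)^{n+1} \wedge \dots \wedge (dd^c\varphi_q)^{n+1} &= \fm(Z(x_1),\dots,Z(x_q)) \otimes dx_1 \cdots dx_q, \label{mixed}\\
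 (dd^c\varphi_1 + \dots + dd^c\varphi_j)^{q+jn} &= \fm(\xi,\dots,\xi) \otimes dx_1 \cdots dx_j, \label{pure}
\end{align}
where $\xi = Z(x_1) + \dots + Z(x_j)$.

These formulas extend to the tubes of $M$. Indeed, $Z(D)$ spans $\fg^*$, so locally $D_t$ is a smooth function of finitely many continuous plurisubharmonic functions $u_i(t) = \varphi(t,z_i)$. Regularizing the $u_i$, we get smooth families which converge uniformly. A smooth function of $z$ and of bounded plurisubharmonic functions $u_i$ becomes plurisubharmonic after adding $C(|z|^2 + \sum(u_i+C')^2)$. The convergence theorem of \cite{BT} therefore applies to the left hand sides. By (\ref{mixed}) the measures $\fm$ converge as well, and both formulas hold in the limit. Formula (\ref{mixed}) also shows that the limit $\fm$ is intrinsic, and that it is nonnegative on $\cC^q$.

Evaluating $\fm$ in every frame and multiplying by Haar measure, we get an equivariant $S^q\fg$-valued measure on the compact space $P$. Its components span a finite dimensional representation of $G$ on which the total variation is an invariant norm. Since $G$ is simple and noncompact, this representation is trivial. Hence $\fm(Z(x),\dots,Z(x))$ does not depend on $x$. A constant multiple of it is the required $\nu$, by (\ref{pure}) for $j=1$, and $\nu \ne 0$ because $K_\F$ is ample. The inequality follows from (\ref{pure}) for $j=2$ and the positivity on $\cC^q$.
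\end{proof}

The product of $\nu$ with Haar measure is a finite $G$-invariant measure $\mu$ on $P$. We denote by $\Sigma \subset M$ the support of $\nu$. It is a closed union of leaves.

%%%%%%%%%%%%%%%%%%%%

\section{Siegel Domains}

\subsection{Linearization}
We apply Theorem~\ref{Zim} to the linear holonomy on each ergodic component of $\mu$, so that $J_p: \KC^q \to N_p$. We give $\KC^q$ a hermitian product for which $c$ is unitary and $\rho(\fp)$ is selfadjoint. Fix a countable dense subgroup $\Lambda \subset G$ which meets $L$ in a dense subgroup and contains $a_1$, $w$ and the elements $l_i$, $n_1$ used in Proposition~\ref{quadratic}. Frames in a suitable $\Lambda$-invariant subset of full measure of an ergodic component will be called {\em typical}. This subset may be shrunk countably many times. Every set of positive $\mu$-measure contains typical frames, so they are dense among the frames over $\Sigma$.

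Let $m \ge \frac12$ be minimal with $\|\rho(a_1)\| \le e^m$. Let $E$ be the eigenspace of $\rho(a_1)$ for $e^m$, possibly zero, and let $\pi_E$ be the orthogonal projection onto it. Put $p_j = pa_j$. The functions $\log\|J_{p_j}^{\pm1}\|$ have bounded increments by (\ref{zimmer}). By the ergodic theorem they are $o(|j|)$, so
\[C(p) = \sup\nolimits_{j \in \KZ}\, e^{-m|j|/12}\,\|J_{p_j}^{\pm1}\|\]
is finite for typical $p$. On $N_{p_j}$, $j \ge 0$, we use the {\em rescaled coordinate} $t \mapsto e^{-mj}J_{p_j}c(p,a_j)t$. In these coordinates the holonomy (\ref{trans}) from $p_{j+1}$ back to $p_j$ is
\[h_j(t) = Qt + O(e^{-3mj/4}|t|^2), \qquad Q = e^{-m}\rho(a_1),\]
on a ball of radius ${\rm const} \cdot e^{3mj/4}$. The constants depend only on $C(p)$. Note that $\|Q\| \le 1$ and $Q^j \to \pi_E$.

Put $F_{ij} = h_i \circ \dots \circ h_{j-1}$. The error terms are summable. Hence on any given ball, for $i$ large, the maps $F_{ij}$ are defined and $2$-Lipschitz, and
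\[|F_{ij}(t) - F_{ij'}(Q^{j-j'}t)| = O(e^{-3mj'/4}) \qquad (i \le j' \le j).\]
It follows that, as $j \to \infty$,
\begin{equation}\label{limit}
 F_{ij} \longrightarrow F_i = F_i \circ \pi_E = \pi_E + O(e^{-3mi/4}).
\end{equation}
On a small ball the same holds for $i=0$. The convergence is uniform in $p$ as long as $C(p)$ is bounded.

Let $\Phi$ be a tube map over a vector space, with $\Phi(0,\cdot) = p$. Let $\lambda$ be its derivative in $t$ at $(0,o)$, with values in $N_p$. We call $\Phi$ {\em stable} if the image of $\lambda$ lies in $J_pE$ and if on every ball, for large $j$,
\begin{equation}\label{stable}
\begin{gathered}
 \Phi(t,\tau) = \chi_{p_j}\big(t_j(t),\, b_j(t)a_{-j}\tau\big),\\
 t_j(t) = A(p,a_j)\lambda t + O(e^{-3mj/2}), \qquad b_j(t) \to 1.
\end{gathered}
\end{equation}
Here $t_j$ and $b_j$ are holomorphic, with $t_j(0)=0$ and $b_j(0)=1$.

\begin{lemma}\label{lin}
For typical $p$ there are a continuous map $u_p: E \to V$ and a stable tube map
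\[\Phi_p: \{(t,\tau) \in E \times V_\KC \mid \im\tau - u_p(t) \in \Omega\} \longrightarrow M\]
with derivative $J_p|_E$. Every stable tube map at $p$ has the form $\Phi_p(J_p^{-1}\lambda t,\, \tau + h(t))$ with $h$ holomorphic. For $l \in \Lambda \cap L$ and $v \in V$,
\begin{equation}\label{equiv}
 dd^c(u_p|v) = \big(\rho(l^{-1})c(p,l)\big)^*dd^c(u_{pl}|l^*v).
\end{equation}
\end{lemma}

\begin{proof}
Fix a ball in $E$. For large $j$ let $t_j(t)$ be the point with rescaled coordinate $F_j(t)$. These points correspond to each other under holonomy, and by (\ref{limit}) they satisfy the estimate in (\ref{stable}). The expression in (\ref{stable}) is independent of $j$ if
\begin{equation}\label{gauge}
 b_{j+1} = \beta_{p_j,a_1}(t_j)\,b_j\,a_1, \qquad \text{where } \beta_{p_j,a_1}(t_j) = a_{-1}\big(1 + O(e^{-j/4})\big).
\end{equation}
Write $b_j = \exp X_j$ for $j \ge i$, and use the norm $\sup_j e^{(j-i)/8}|X_j|$. The linearized operator $(X_j) \mapsto (X_{j+1} - \Ad(a_{-1})X_j)$ has a bounded right inverse: sum forwards on the eigenspace for $e^{-1}$, and backwards from infinity on the other two. For large $i$ the implicit function theorem gives a solution $b_j \to 1$, holomorphic in $t$, with $b_j(0)=1$.

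The fibres $D_t$ of the resulting tube satisfy $a_{-j}D_t \to D$. In the chart $\exp(iY)D$ the element $a_{-1}$ acts linearly, and its contracting subspace is $V$. Hence $D_t = D + iu_p(t)$.

For any stable map, the rescaled coordinate of $t_j(t)$ tends to $J_p^{-1}\lambda t$. So that of $t_i(t)$ equals $F_i(J_p^{-1}\lambda t)$. If $b_j$ and $b_j'$ are two solutions of (\ref{gauge}) tending to $1$, then $b_j^{-1}b_j' = a_{-j}\,b\,a_j$ for a fixed $b$, and $b$ must be a complex translation. This proves uniqueness. It also shows that the maps constructed on different balls differ by holomorphic translations. They glue, since $H^1(E,{\mathcal O}) = 0$. The construction is measurable in $p$.

Finally, $l$ commutes with $a_j$. Applying (\ref{trans}) with $g=l$ at $p_j$, we see that $\Phi_p(t,l\tau)$ is stable at $pl$. Its derivative is $J_{pl}\,\rho(l^{-1})c(p,l)$, so uniqueness gives (\ref{equiv}).
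\end{proof}

\subsection{The Weights of the Normal Bundle}
The next proposition uses $r \ge 2$ in an essential way.

\begin{proposition}\label{quadratic}
We have $m = \frac12$, and the nonzero weights of $\rho$ are among the $\pm\gamma_i/2$. For typical $p$ we may take $u_p(t) = H(t,t)$, where $H$ is hermitian and $H(t,t) \in \bar\Omega \setminus \{0\}$ for $t \ne 0$.
\end{proposition}

\begin{proof}
The weights of $\rho$ have the form $\sum m_i\gamma_i$ with $m_i \in \frac12\KZ$. By Weyl symmetry $\sum|m_i| \le m$. If $E=0$, then $m = \frac12$ and $\rho$ is trivial. So assume $E \ne 0$. The weights in $E$ satisfy $\sum m_i = m$, hence $m_i \ge 0$. Let $E_i \subset E$ be the weight space of $m\gamma_i$, and let $\pi_i$ be the projection onto it.

By Lemma~\ref{brody} the function $-\log\Delta(sy - u_p(t))$ is plurisubharmonic in $t$ for $y \in \Omega$. Letting $s \to \infty$, we see that $(u_p|v)$ is plurisubharmonic for all $v \in \bar\Omega$.

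Let $l_i$ be the element of the split torus which fixes $c_i$ and doubles the other $c_j$. Then $\rho(l_i^{-j}) \to \pi_i$ on $E$. By Poincar\'e recurrence, a subsequence of the functions $u_{pl_i^j}$ converges locally uniformly. Passing to the limit in (\ref{equiv}), we obtain:
\begin{equation}\label{ridge}
 dd^c(u_p|c_i) \text{ is the pull-back under $\pi_i$ of a current on } E_i.
\end{equation}

We claim that $(u_p|e)$ is not harmonic on any line $\KC t \subset E$. Otherwise $u_p$ is harmonic there, by the positivity above, say $u_p = \im h$. The entire curve $s \mapsto \Phi_p(st, h(st) + o)$ then contradicts Lemma~\ref{brody}. Since $e = \sum c_i$, it follows from (\ref{ridge}) that $\bigcap\ker\pi_i = 0$, that is, $E = \bigoplus E_i$. The Weyl group permutes the $E_i$, so $m\gamma_1$ is a weight. The root string for $\frac12(\gamma_1 - \gamma_2)$ shows that $(m - \frac12)\gamma_1 + \frac12\gamma_2$ is a weight in $E$ as well. Hence $m = \frac12$.

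For the same root choose a unipotent one parameter subgroup $n_s \in L$ with
\[n_s^*c_1 = c_1 + sx + s^2c_2, \qquad x \in V.\]
Its generator maps $E_2$ isomorphically to $E_1$. We identify the two spaces, so that $\pi_1\rho(n_s)t = t_1 + st_2$. By (\ref{equiv}) and (\ref{ridge}), for every $s \in \KZ$ the current $dd^c(u_p|c_1 + sx + s^2c_2)$ is a pull-back under $t_1 + st_2$. Its $dt_2 \wedge d\bar t_2$ block is therefore $s^2$ times its $dt_1 \wedge d\bar t_1$ block:
\[s\,T'' + s^2\,T_2(t_2) = s^2\,\big(T_1(t_1) + s\,T'\big).\]
Here $T_i$ is the coefficient matrix of $dd^c(u_p|c_i)$, and $T', T''$ are blocks of $dd^c(u_p|x)$. Comparing the coefficients of $s^2$ gives $T_1(t_1) = T_2(t_2)$, so both are constant.

The orbit of $c_1$ under $L$ spans $V$. By (\ref{equiv}), $dd^cu_p$ has constant coefficients, and a holomorphic translation makes $u_p$ hermitian. The remaining assertions on $H$ were shown above.
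\end{proof}

\begin{proposition}\label{ac}
The measure $\nu$ is absolutely continuous. On almost every ergodic component, $\rho$ has no zero weight. In particular $q = 2k$, where $k = \dim E$, and $\KC^q = E \oplus \rho(w)E$.
\end{proposition}

\begin{proof}
Choose $C_0$ such that $C(p) \le C_0$ on more than half of the ergodic component. For typical $p$, there are infinitely many $j$ such that both $p' = p_{-j}$ and $p'' = p_j$ lie in this set. Fix a small $\delta > 0$, and let $B_j \subset N_p$ be the set of points $e^{-j/2}J_pt$ with $|t| < \delta$.

Apply (\ref{limit}) with $i=0$ to $p'$, and its analogue for $a_{-1}$ to $p''$. The holonomies from $p$ to $p'$ and to $p''$ are defined on $B_j$. They are given by uniformly Lipschitz maps $t'(t)$ and $t''(t)$. Any limit of these maps is constant in the direction of the zero weight space of $\rho$.

On the fibres, the passage from $\chi_{p'}$ to $\chi_p$ is a product of $j$ factors of the form $a_{-1}(1 + O(\delta e^{-i/4}))$, $0 \le i < j$. In the adjoint representation it differs from $a_{-j}$ by $O(\delta e^j)$. Let $O$ be a small neighbourhood of $o$. By (\ref{zeta}), a point $(t',z')$ with $z' \in O$ corresponds to a point $x_1$ in the tube of $\chi_p$ for which $e^{-j}Z(x_1)$ is close to $w\zeta$. In the same way, $(t'',z'')$ with $z'' \in O$ corresponds to a point $x_2$ with $e^{-j}Z(x_2)$ close to $\zeta$. As $\zeta + w\zeta = Z(o)$ is interior to $\cC$, Proposition~\ref{measure} applies with $\lambda = e^j/2$, provided $\delta$ and $O$ are small and $j$ is large.

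Consequently $e^{qj}\nu(\frac12B_j)$ is at most a constant times the Monge-Amp\`ere mass of
\[\varphi_{p'}(t'(t),z') + \varphi_{p''}(t''(t),z'')\]
on $\{|t| < \delta/2\} \times O \times O$. Here $\varphi_{p'}$ and $\varphi_{p''}$ belong to the tubes of $\chi_{p'}$ and $\chi_{p''}$. These plurisubharmonic functions are uniformly bounded and equicontinuous on a larger domain, so their masses are bounded. If $\rho$ has a zero weight, then every limit function is independent of one variable, and the masses tend to zero by \cite{BT}.

The Lebesgue measure of $B_j$ is ${\rm const} \cdot e^{-qj}$. So the lower density of $\nu$ at $p$ is finite, and it is zero if $\rho$ has a zero weight. But the density of a Radon measure exists and is positive almost everywhere for that measure, and it is infinite almost everywhere for its singular part. Both assertions follow.
\end{proof}

\subsection{Siegel Maps}
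Let $H$ be a hermitian map on $\KC^k$ with $H(t,t) \in \bar\Omega$ and $(H(t,t)|e) = |t|^2$. A {\em Siegel map at $p$} is a tube map $\Phi$ on the Siegel domain
\[D_H = \{(t,\tau) \in \KC^k \times V_\KC \mid \im\tau - H(t,t) \in \Omega\}\]
with $\Phi(0,\cdot) = p$. By Lemma~\ref{brody}, the pairs $(H,\Phi)$ form a compact space. After a linear change of the variable $t$, the maps $\Phi_p$ are Siegel maps.

\begin{corollary}\label{siegel}
At every frame over $\Sigma$ there is a Siegel map with image in $\Sigma$. At a typical frame $p$, every Siegel map equals $\Phi_p$ up to a unitary change of $t$.
\end{corollary}

\begin{proof}
By compactness it suffices to prove the first assertion for $\Phi_p$, with $p$ typical. By Proposition~\ref{ac}, almost every point for $\nu$ is a Lebesgue density point of $\Sigma$. So ${\rm dist}(t,\Sigma) = o(|t|)$ in the base of $\chi_p$. By Egorov's theorem and recurrence, this holds uniformly along a subsequence of the $p_j$ on which $J_{p_j}^{\pm1}$ is bounded. Given $t \in E$, we thus find points of $\Sigma$ near $p_j$ whose rescaled coordinates $t'_j$ tend to $t$. Then $F_{ij}(t'_j) \to F_i(t)$, so the leaf $\Phi_p(t,\cdot)$ lies in $\Sigma$.

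Let $\Phi$ be any Siegel map at $p$, with derivative $\lambda$. Then $\Phi(e^{j/2}t,e^j\tau)$ is a Siegel map at $p_j$. By compactness, it equals $\chi_{p_j}(\theta_j(t),\beta_j(t)\tau)$ on a fixed ball, with $\theta_j$ and $\beta_j$ uniformly bounded. This gives (\ref{stable}) with error $O(e^{-j})$. It also gives $A(p,a_j)\lambda = O(e^{-j/2})$, so the image of $\lambda$ lies in $J_pE$. By Lemma~\ref{lin}, $\Phi$ and $\Phi_p$ differ by a linear map in $t$ and a holomorphic translation. Comparing the two hermitian maps, we see that the translation vanishes and that the linear map is unitary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Proof of the Main Theorem}

Let $M^0 \subset M$ be the open set where $\omega$ is a smooth K\"ahler form. There the families $D_t$ are smooth and $\nu$ has a smooth positive density. By (\ref{coupling}) and Proposition~\ref{measure}, $M^0$ is a union of leaves. We show in turn that $M^0$ is not empty, that an open part of it is standard, and that this local isomorphism extends to a covering of $M$.

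\subsection{Regularity}

\begin{proposition}\label{smooth}
The set $M^0$ is not empty.
\end{proposition}

\begin{proof}
Let $p$ be typical. We work near $t=0$ in the base of $\chi_p$. Write $Y = Y_p$, and let $p(t)$ be the frame given by $\exp(iY(t))$. For $g \in \Lambda$ put $E_g = J_p\rho(g)E$, so that $N_p = E_g \oplus E_{gw}$.

For $t \in \Sigma$ choose a Siegel map at $p(t)g$ with image in $\Sigma$. It induces a holomorphic map $\theta_{t,g}$ from a fixed ball in $\KC^k$ to the base, with $\theta_{t,g}(0) = t$. Let $E_{t,g}$ be the image of $\theta'_{t,g}(0)$. By compactness and the uniqueness in Corollary~\ref{siegel}, $\theta_{t,g}$ converges to $\theta_{0,g}$ as $t \to 0$, up to unitary maps. In particular $E_{t,g} \to E_g$.

\vspace{0.2cm}

{\em Step 1. $\Sigma$ contains a neighbourhood of $0$.} Otherwise take a point outside $\Sigma$ close to $0$, and a nearest point $t \in \Sigma$. The images of $\theta_{t,1}$ and $\theta_{t,w}$ avoid an open ball which has $t$ on its boundary. So $E_{t,1}$ and $E_{t,w}$ lie in one real hyperplane. This is impossible, since they are complementary.

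\vspace{0.2cm}

{\em Step 2. $Y \in W^{2,\ell}$ near $0$ for all $\ell < \infty$.} Recall that $Y$ is a smooth function of finitely many plurisubharmonic functions $u(t) = \varphi(t,z)$. The functions $u \circ \theta_{t,1}$ and $u \circ \theta_{t,w}$ are smooth with uniform bounds, because they come from the tubes $D_H$. Let ${\mathcal P}(u)$ be the infimum of the traces of $dd^cu$ with respect to all constant hermitian metrics between $C_1^{-1}$ and $C_1$. This is a concave, uniformly elliptic operator. For $C_1$ large, one of these metrics makes $E_{t,1}$ and $E_{t,w}$ orthogonal. A test function touching $u$ from below at $t$ has its Levi form bounded above on both subspaces. Hence
\[0 \le {\mathcal P}(u) \le C_2\]
in the viscosity sense.

On a small ball solve ${\mathcal P}(u_s) = s(u_s - u)$ with boundary values $u$, for $s > 0$. The comparison principle gives $u \le u_s \le u + C_2/s$. The right hand side is therefore continuous and bounded by $C_2$. Caffarelli's interior estimate (\cite{CC}, Theorem~7.1) bounds $u_s$ in $W^{2,\ell}$, uniformly in $s$. Now let $s \to \infty$.

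\vspace{0.2cm}

{\em Step 3. An elliptic system.} By Step~2, $Y$ is of class $C^1$ and has a second order Taylor expansion almost everywhere. At such a point let $\Theta_t$ be the form (\ref{normal}) in the frame $p(t)$. Its pull-back under $\theta'_{t,g}(0)$ is $\Ad(g)H$, where $H$ belongs to the chosen Siegel map. By (\ref{zeta}), the semipositive form $\langle\Theta_t,g\zeta\rangle$ vanishes on $E_{t,g}$, and its pull-back under $\theta'_{t,gw}(0)$ is $\frac{2n}{r}$ times the standard form. So it has kernel $E_{t,g}$ and rank $k$, and it converges as $t \to 0$.

Finitely many $g\zeta$ span $\fg^*$. Hence $\Theta_t$ has a limit $\Theta_0$, and $\langle\Theta_0,Z(o)\rangle$ is positive definite. By (\ref{coupling}) we have
\[\Theta = {\mathcal A}(Y)\,dd^cY + {\mathcal B}(Y,dY)\]
with smooth ${\mathcal A}$ and ${\mathcal B}$, and ${\mathcal A}(0) = {\rm id}$. So $dd^cY$ also has an essential limit at $0$.

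Write $\langle\Theta_t,g\zeta\rangle$ as a block matrix with respect to $E_g \oplus E_{gw}$. The rank condition reads $\Theta_{11} = \Theta_{12}\Theta_{22}^{-1}\Theta_{21}$, and $\Theta_{12} \to 0$ as $t \to 0$. These conditions form a system ${\mathcal G}(Y,dY,dd^cY) = 0$, valid almost everywhere. The principal part of its linearization at $t=0$ is
\[{\mathcal G}_0(X) = \big(dd^c\langle X,g\zeta\rangle|_{E_g}\big)_g.\]
At a real covector with $(1,0)$-part $\alpha \ne 0$, the symbol sends $X$ to the collection of forms $\langle X,g\zeta\rangle\,i\alpha \wedge \bar\alpha|_{E_g}$. For $X \ne 0$, each of the conditions $\langle X,g\zeta\rangle \ne 0$ and $\alpha|_{E_g} \ne 0$ holds on a dense open subset of $G$. By compactness, finitely many $g \in \Lambda$ make the symbol injective for all $\alpha$. We keep only these.

\vspace{0.2cm}

{\em Step 4. Smoothness.} Fix $\ell > 2q$. The Calder\'on-Zygmund estimate gives $\|\nabla^2X\|_{L^\ell} \le C\|{\mathcal G}_0X\|_{L^\ell}$ for compactly supported $X$. A difference quotient $X$ of $Y$ satisfies
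\[|{\mathcal G}_0X| \le \epsilon\,|dd^cX| + C(|X| + |dX|),\]
and by Step~3 we can make $\epsilon$ as small as we like by shrinking the neighbourhood of $0$. After a cutoff the first term can be absorbed. So the difference quotients are bounded in $W^{2,\ell}$, and $Y \in W^{3,\ell} \subset C^2$. Differentiating the system and repeating the argument shows that $Y$ is smooth. Since $\langle\Theta_0,Z(o)\rangle > 0$, formula (\ref{coupling}) shows that $p(o) \in M^0$.
\end{proof}

\subsection{The Local Model}

\begin{proposition}\label{local}
Some nonempty open subset of $(M^0,\F,\omega)$ is isomorphic to an open subset of $(\hat D',\hat\omega)$ with its standard foliation. Here $D'$ is an irreducible domain of rank $r$ with maximal tube subdomain $D \ne D'$.
\end{proposition}

\begin{proof}
Consider a tensor field built from $\fg$, $N$, $\bar N$ and their duals, which is defined on an open union of leaves and is parallel along them. We claim that at almost every $p$ it is invariant under $G$, acting by $\Ad$ and $J_p\rho J_p^{-1}$. Indeed, express it by means of $J$. By (\ref{zimmer}), its value at $pg$ has the same norm as $g^{-1}$ applied to its value at $p$. Let $g$ run through the positive and the negative powers of a $\Lambda$-conjugate of $a_1$. Recurrence shows that the value at $p$ is fixed by the corresponding one parameter group. These groups generate $G$.

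Apply this to $\Theta$. The annihilator of $\Theta$ in $\fg \oplus \mathfrak{gl}(N_p)$ projects onto $\fg$ for almost every $p$. The kernel $\fu$ of the projection is compact, because it preserves $h = \langle\Theta,Z(o)\rangle > 0$. So the annihilator splits uniquely as $\fg \oplus \fu$, the first summand being the orthogonal complement of $\fu$ for the trace form. We pass to an open union of leaves where both dimensions are constant. There we obtain a smooth action of $\fg$ on $N$, parallel along the leaves, which we again denote by $\rho$.

By Proposition~\ref{ac}, $N$ is a multiple $\KC^2 \otimes W$ of the standard representation of $\fs$. Let $N_\pm$ be the eigenspaces of $\fz$ for $\pm i/2$. The adjoint representation of $\fs$ occurs exactly once in the hermitian forms on $\KC^2$. So the equivariance of $\Theta$ implies that $h$ is the product of the standard form on $\KC^2$ with a form on $W$. Hence $\fs \cap \fp$ acts by $h$-selfadjoint operators. Its $K$-conjugates span $\fp$, so the same is true for $\fp$. Since $\fp$ exchanges $N_+$ and $N_-$, the form
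\[\eta = h|_{N_+} - h|_{N_-}\]
is $\fg$-invariant. It is therefore a pseudo-hermitian metric on a local transversal $T$.

We use the Chern connections of $\eta$ and of the bundle of frames. The torsion, and the covariant derivatives of $\Theta$ and of the curvature of $\eta$, are tensors of odd degree in $N$ and $\bar N$. The element $\exp(2\pi\fz)$ acts trivially on $\fg$ and by $-1$ on $N$. By the first paragraph these tensors vanish. Thus $T$ is locally symmetric and $\Theta$ is parallel.

The holonomy algebra $\fh$ of the two connections lies in $\fg \oplus \fu$. It projects onto $\fg$, since the values of $\Theta$ span a nonzero ideal. Hence $\fh = \fg \oplus \fu'$ with $\fu' \subset \fu$. Cartan's construction gives a real Lie algebra
\[\fg' = \fh \oplus N, \qquad [N,N] = \fh,\]
and a $\fg'$-valued Maurer-Cartan form on the holonomy bundle. The complex structure of $N$, extended by zero, is a derivation $I$ of $\fg'$.

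A nonzero $I$-stable ideal of $\fg'$ contains some $0 \ne v \in N$, because $\fh$ acts faithfully on $N$. It contains $[v,Iv]$, whose $\fg$-component is a nonzero multiple of $\Theta(v,v) \ne 0$. So it contains $\fg$, then $N$, and hence equals $\fg'$. Applying this to the radical, we see that $\fg'$ is semisimple. Then $I$ is inner, and $\fg'$ is simple. It is not a complex Lie algebra, since the centralizer $\fh$ of $I$ is not. So $I$ defines a grading of depth one on the simple algebra $\fg'_\KC$. Consequently $N$ is irreducible and the centre of $\fh$ is $\KR I$.

The Killing form ${\mathcal K}$ of $\fg'$ is negative on $\fk \oplus \fu'$ and positive on $\fp$. On $N$ it is a multiple of the real part of $\eta$. So it is definite on $N_+$ and on $N_-$, with opposite signs.

Let $G'$ be a connected linear group with Lie algebra $\fg'$, and let $K''$ be the centralizer of $\fz$ and $I$, with Lie algebra $\fk \oplus \fu'$. The tube over $T$ is the bundle with fibre $D$ associated with the holonomy bundle. So it is locally isomorphic to $G'/K''$. Its complex structure, its foliation and the form (\ref{coupling}) have constant coefficients with respect to the Maurer-Cartan form. They are therefore $G'$-invariant.

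Being closed and invariant, $\omega$ has the form ${\mathcal K}(b\fz + b'I,[\cdot,\cdot])$. Its positivity means that $b>0$ and that $b' \pm b/2$ has the sign of ${\mathcal K}$ on $N_\pm$. Hence ${\mathcal K}$ is positive on $N_+$ and negative on $N_-$. The element $\fz + I/2$ has centralizer $\fk' = \fk \oplus \fu' \oplus N_-$ and acts as the complex structure on $\fp \oplus N_+$. Thus $D' = G'/K'$ is an irreducible bounded symmetric domain, and $\pi: G'/K'' \to D'$ is holomorphic.

The split torus of $G$ acts on $N$ with the weights $\pm\gamma_i/2$. Hence it is maximal split in $G'$, and $\fg$ is generated by the root spaces of all the other roots. In other words, $D$ is a maximal tube subdomain of $D'$. The holomorphic map $x \mapsto d\pi(T_{\F,x})$ from $G'/K''$ to $\hat D'$ is equivariant. The two spaces have the same dimension and $\hat D'$ is simply connected, so it is an isomorphism.
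\end{proof}

\subsection{Analytic Continuation}
In its Siegel realization, $D'$ is a domain $D_H$ whose slices $t = {\rm const}$ are maximal tube subdomains. Their lifts define a holomorphic section $\sigma: D_H \to \hat D'$. Put $\hat o = \sigma(0,o)$. The element $a_s$ acts on $\sigma(D_H)$ by $(t,\tau) \mapsto (e^{s/2}t,e^s\tau)$, and the stabilizer of $\sigma(D_H)$ in $G'$ acts transitively on it. We call the submanifolds $g\sigma(D_H)$, $g \in G'$, {\em sheets}. By (\ref{zeta}), the tangent spaces of the sheets for $g=1$ and $g=w$ together span $T_{\hat o}\hat D'$.

Call a holomorphic map $\Psi$ from a connected open subset of $\hat D'$ to $M$ {\em admissible} if it maps leaves locally isometrically to leaves. Then $\Psi^*\omega = \hat\omega$. So $\Psi$ contracts no curve and is generically \'etale, and it is \'etale exactly at the points which it maps to $M^0$.

\begin{lemma}\label{sheet}
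If $\Psi$ is admissible and defined at $g\hat o$, then the germ of $\Psi \circ g\sigma$ extends to a Siegel map $\Phi^g: D_H \to M$. It depends continuously on $g$.
\end{lemma}

\begin{proof}
By compactness of the space of Siegel maps, it suffices to treat a dense set of $g$. So we may assume that $\Psi$ is \'etale at $g\hat o$ and that the frame $p$ determined by $\Psi \circ g\sigma(0,\cdot)$ is typical.

To a germ $\Phi$ of a Siegel map at $p$ we attach the family of frames
\[\tau \mapsto \Phi(t,\tau + v + iH(t,t)), \qquad t \in \KC^k, \quad v \in V.\]
At every $t_0$, the tube $D_H$ is brought into the normal form (\ref{normal}) by a holomorphic translation, with $\Theta = H$. Hence this family is an integral manifold of the distribution spanned by $V \subset \fg$ and by the horizontal lift of $\ker\langle\Theta,\zeta\rangle$. Near $p$ this distribution is smooth of real rank $n + 2k$, which is the dimension of the family.

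So $\Psi \circ g\sigma$ and $\Phi_p$ define the same germ of a family of frames. This means that $\Psi \circ g\sigma(t,\tau) = \Phi_p(F(t),\tau + h(t))$ with $F$ and $h$ holomorphic and zero at $0$. Then $|F(t)|^2 - |t|^2$ is pluriharmonic, so $F$ is unitary. Now $\im h$ is both hermitian and pluriharmonic, so $h=0$. Continuity in $g$ follows from compactness and the identity theorem.
\end{proof}

\begin{proposition}\label{global}
Every admissible germ extends to an admissible map $\hat D' \to M$, and every such map is \'etale.
\end{proposition}

\begin{proof}
Let $\Psi$ be admissible on a coordinate ball $B$. The map $\Xi(g,y) = \Phi^g(y)$ is defined for $g\hat o \in B$ and $y \in D_H$. It is continuous, and holomorphic in $y$. For $y$ near $(0,o)$ it equals $\Psi(g\sigma(y))$ and is real analytic.

It is then real analytic everywhere, by the following classical argument (cf. \cite{Si}), applied repeatedly along paths in $D_H$. Suppose that in local coordinates $\Xi$ is bounded for $|y| < R$ and real analytic near $y=0$. Its Taylor coefficients of degree $d$ in $y$ are $O(R^{-d})$ for real $g$. They are $O(C^d)$ on a fixed complex neighbourhood of a given $g$. By the two constants theorem they are $O((R-\epsilon)^{-d})$ on a smaller complex neighbourhood.

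By the identity theorem, $\Xi$ factors locally through the submersion $(g,y) \mapsto g\sigma(y)$, and the induced maps are holomorphic. They are admissible because the $\Phi^g$ are tube maps. So $\Psi$ continues along every path which starts in $B$ and stays in a sheet. Through each point of $\partial B$ there is a sheet transverse to $\partial B$. Hence $\Psi$ extends to a larger ball, and so to any concentric ball in the coordinate chart. Therefore it continues along all paths. As $\hat D'$ is simply connected, the first assertion follows.

Let $\Psi$ now be defined on $\hat D'$, and suppose that its ramification divisor $R$ is not empty. It is a union of leaves. Some sheet meets $R$ transversally at a smooth point, so $g\sigma(D_H)$ meets $R$ for a nonempty open set of $g$. Choose such a $g$ for which $\Psi$ is \'etale at $g\hat o$ and the frame $p$ of Lemma~\ref{sheet} is typical. By recurrence, $pa_j \to p$ along a subsequence. By Lemma~\ref{brody}, the maps $\Psi \circ ga_j$ subconverge to an admissible map which sends $\hat o$ into $M^0$. So infinitely many of them are \'etale on a fixed neighbourhood of $\hat o$. For these $j$ and a fixed $\delta > 0$, the map $\Psi$ is \'etale along all leaves $g\sigma(t,\cdot)$ with $|t| < \delta e^{j/2}$. Hence $g\sigma(D_H)$ does not meet $R$, a contradiction.
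\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{local} and \ref{global} there are admissible maps $\hat D' \to M$. By Lemma~\ref{brody} they form a compact family, which is stable under $G'$. The union of their images is open, since they are \'etale. It is also closed, since it is the set of their values at $\hat o$. Hence $M^0 = M$. An admissible map is now a local isometry from the complete manifold $\hat D'$ to the K\"ahler manifold $(M,\omega)$. It is therefore the universal covering.

The group $\Gamma$ of deck transformations permutes the fibres of $\hat D' \to D'$, because these are the maximal connected compact analytic subsets. So $\Gamma$ acts on $D'$, properly and cocompactly. It preserves the foliation, so its action on $\hat D'$ is the induced one. Every automorphism of a fibre has a fixed point, by the holomorphic Lefschetz formula. Hence $\Gamma$ acts freely on $D'$, and $M = \Gamma\backslash\hat D'$ is a standard example.
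\end{proof}

%%%%%%%%%%%%%%%%%

\section{Symmetric Squares and Tensor Products}

The first assertion of Corollary~1 can be read off from the list. The second is Margulis' arithmeticity theorem \cite{Ma}, since $\pi_1(M) = \Gamma$ is a lattice in a simple group of real rank two.

\begin{proof}[Proof of Corollary~2]
If $T_\F \simeq S^2\E \otimes \cL$, the determinant of symmetric matrices gives a section of $S^rT_\F^* \otimes (\det\E)^2 \otimes \cL^r$. This is a $V$-structure for the algebra $V$ of real symmetric matrices, and $D = \D^{III}_r$. This domain does not occur in the second row of the table in \S\ref{standard}. By Theorem~\ref{main}, $T_\F = T_M$ and $M$ is a quotient of $\D^{III}_r$.

If $T_\F \simeq \E \otimes \E'$, the determinant of square matrices is a $V$-structure for the algebra of complex hermitian matrices, and $D = \D^I_{r,r}$. By Theorem~\ref{main} and the table, $M = \Gamma\backslash\hat D'$ with $D' = \D^I_{r,m}$ for some $m \ge r$.
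\end{proof}

%%%%%%%%%%%%%%%%%%

\end{document}
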